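\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\UU}{\mathscr{U}}

\newtheorem{mainthm}{\sc Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{rem}[thm]{\sc Remark}

\title{Symmetric Gibbs measures on Cayley trees\\ without concentration-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbondandolo and Majer proved that, on the Cayley tree of order $d$ with spin space $\Z$, every irreducible $\frac{d+1}{2}$-summable interaction function admits two homogeneous Markov Gibbs measures, one symmetric about $0$ and one about $\frac12$. We give a short elementary proof. If a symmetric maximizing sequence escapes to infinity, we move one of its halves back to the origin and symmetrize it. By the Cauchy--Schwarz inequality, the result is again a maximizing sequence, and it no longer escapes. We also shorten the proof of their theorem on the superposition of non-degenerate Gibbs measures.
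\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\paragraph{Gibbs measures and the convolution equation.}
Fix an integer $d\geq 2$, and let $(V,E)$ be the tree in which every vertex has $d+1$ neighbours. Throughout, $Q:\Z\to[0,+\infty)$ is even, lies in $\ell^{\frac{d+1}{2}}(\Z)$, and is \emph{irreducible}: its support generates the group $\Z$. Let $\GG(d,Q)$ be the set of homogeneous Markov measures on $\Z^V$ which are Gibbs for the edge weights $Q(\sigma_x-\sigma_y)$. Section \ref{s:measures} recalls these notions. The maps
\[
\tau(i):=i+1,\qquad \iota(i):=-i,\qquad \jmath(i):=1-i
\]
act on the spins, and hence on $\GG(d,Q)$ by push-forward. We write $\GG(d,Q)/\Z$ for the set of orbits of $\tau_*$.

Put $p:=\frac{d+1}{d}\in(1,2)$, and let $\UU(d,Q)$ be the set of positive solutions $u\in\ell^p(\Z)$ of
\begin{equation}\label{e:conv}
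u=(Q*u)^d .
\end{equation}
Each such $u$ defines a measure $\mu_u\in\GG(d,Q)$. This construction goes back to Zachary \cite{zac}. Solutions for $Q$ close to $\one_{\{0\}}$ were obtained in \cite{hk,ahkm}.

\paragraph{Existence of two symmetric Gibbs measures.}
Our purpose is to simplify the proof of the main existence theorem of Abbondandolo and Majer \cite[Theorem A]{am}, which needs no smallness assumption.

\begin{mainthm}\label{t:A}
The set $\GG(d,Q)$ contains a measure $\mu_1$ fixed by $\iota_*$ and a measure $\mu_2$ fixed by $\jmath_*$. Their classes in $\GG(d,Q)/\Z$ are different.
\end{mainthm}

As in \cite{am}, we maximize the quadratic form $\QQ(u)=\langle Q*u,u\rangle$ over symmetric functions in the unit ball of $\ell^p(\Z)$. The obstacle is that a maximizing sequence might split into two mirror images which drift apart, and translating it would destroy its symmetry. The only earlier proof known to us, that of \cite{am}, deals with this in three stages. Lions's concentration-compactness principle \cite{lions} first yields a maximizer without the symmetry constraint. The positivity of that maximizer and a lattice inequality then yield a strict inequality between the free and the symmetric suprema. Finally, concentration-compactness is applied again in the symmetric class.

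We need none of these stages, because we do not have to rule out the splitting. If it occurs, we keep one half $f$, translate its peak to the origin, and pass to $(f^p+\tilde f^p)^{1/p}$, where $\tilde f$ is the mirror image of $f$. Since $p\leq2$, this is at least as good as two copies of $f$ placed infinitely far apart. We thus obtain a maximizing sequence with a non-zero pointwise limit, and a variation at one pair of sites shows that a multiple of the limit solves \eqref{e:conv}.

The ingredients have well-known relatives. The strategy of looking for a single optimizing sequence with a non-zero limit comes from Lieb \cite{lieb} and Brezis and Lieb \cite{bl}; see the survey \cite{sabin}. Our symmetrization is an $\ell^p$ version of the antipodal symmetrization used in Fourier restriction by Christ and Shao \cite{cs} and Foschi \cite{foschi}, whose Cauchy--Schwarz argument we follow. It is also related to hidden convexity \cite{bf}. The truncation estimates in Lemma \ref{l:nonzero} are variants of those in \cite[Section 3]{am}. What we add is the use of symmetrization to recentre an escaping sequence.

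\paragraph{Superposition of Gibbs measures.}
The other theorem of \cite{am} on the set of Gibbs measures of a general $Q$, Theorem B there, also has a short proof. Following that paper, the \emph{weight} of $u\in\UU(d,Q)$ is the number $\|Q\|_{(d+1)/2}^{(d+1)/(d-1)}\|u\|_p^p$, and $u$ is \emph{non-degenerate} if $v=0$ is the only solution in $\ell^p(\Z)$ of $v=d\,(Q*u)^{d-1}\,Q*v$. These notions pass to measures because $u\mapsto\mu_u$ is a bijection from $\UU(d,Q)$ to $\GG(d,Q)$; see \cite{zac} and \cite[Proposition 1.2]{am}. The bijectivity serves only to give these words a meaning, and is not used in our proofs.

\begin{mainthm}\label{t:B}
Let $\mu=\mu_u$ and $\mu'=\mu_{u'}$ be non-degenerate, possibly equal, with weights $w$ and $w'$. For all $n\in\Z$ with $|n|$ large there is a non-degenerate $\hat\mu_n\in\GG(d,Q)$, with weight $w_n$, such that $w_n\to w+w'$ and
\[
\Bigl\|\hat\mu_n|_\Lambda-\tfrac{w}{w+w'}\,\mu|_\Lambda-\tfrac{w'}{w+w'}\,(\tau^n_*\mu')|_\Lambda\Bigr\|_1\to0
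\qquad\text{as }|n|\to\infty,
\]
for every finite $\Lambda\subset V$. Here $|_\Lambda$ denotes the marginal on $\Z^\Lambda$.
\end{mainthm}

As in \cite{am}, and in earlier gluing constructions such as \cite{ang}, we correct an approximate solution by a Newton-type iteration. We invert the linearization by factorizing it, which avoids truncations. We treat the marginals by Scheff\'e's argument \cite{scheffe}, which avoids estimates on transition matrices.

Theorem \ref{t:A} is proved in Sections \ref{s:measures}--\ref{s:max}, and Theorem \ref{t:B} in Section \ref{s:super}. We do not revisit the dynamical results of \cite{am}, including its Theorems C and D on interactions supported in $\{-1,0,1\}$.

\numberwithin{equation}{section}

\section{Gibbs measures from the convolution equation}\label{s:measures}

Let $\pi$ be a probability measure on $\Z$ and $P$ a stochastic matrix with $\pi(i)P(i,j)=\pi(j)P(j,i)$. Draw the spin at one vertex according to $\pi$, and propagate it outwards along the edges according to $P$. The resulting law on $\Z^V$ does not depend on the starting vertex, so it is invariant under tree automorphisms. It is the \emph{homogeneous Markov measure} of $(\pi,P)$.

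A probability measure on $\Z^V$ is \emph{Gibbs} for $Q$ if, for every finite $\Delta\subset V$, the conditional law of $\sigma|_\Delta$ given the other spins is proportional to the product of $Q(\sigma_x-\sigma_y)$ over the edges $\{x,y\}$ which meet $\Delta$.

Every nonnegative non-zero solution $u\in\ell^p(\Z)$ of \eqref{e:conv} belongs to $\UU(d,Q)$. Indeed, $u(j)>0$ and $Q(i-j)>0$ imply $u(i)>0$, and the support of $Q$ is symmetric and generates $\Z$. For $u\in\UU(d,Q)$ set
\[
\pi(i):=\frac{u(i)^p}{\|u\|_p^p},\qquad P(i,j):=\frac{Q(i-j)\,u(j)}{u(i)^{1/d}} .
\]
The matrix $P$ is stochastic by \eqref{e:conv}, and $\pi(i)P(i,j)=\|u\|_p^{-p}\,u(i)Q(i-j)u(j)$ is symmetric in $i$ and $j$. Let $\mu_u$ be the associated homogeneous Markov measure. The following facts are classical \cite{zac}, and we include the verification.

\begin{lem}\label{l:gibbs}
The measure $\mu_u$ belongs to $\GG(d,Q)$, and $\gamma_*\mu_u=\mu_{u\circ\gamma^{-1}}$ for $\gamma\in\{\tau^n,\iota,\jmath\}$.
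\end{lem}

\begin{proof}
Let $\Lambda\subset V$ be finite and connected, and let $k_x$ be the number of neighbours of $x$ in $\Lambda$. Then $\mu_u|_\Lambda=m_u/\|u\|_p^p$, where
\begin{equation}\label{e:marg}
m_u(\eta):=\prod_{\{x,y\}\in E,\ x,y\in\Lambda}Q(\eta_x-\eta_y)\ \prod_{x\in\Lambda}u(\eta_x)^{\frac{d+1-k_x}{d}},\qquad \eta\in\Z^\Lambda .
\end{equation}
This is clear for a single vertex, and attaching a leaf $y$ at $x$ multiplies both sides by $P(\eta_x,\eta_y)$.

If $\Lambda$ contains $\Delta$ and all its neighbours, then $k_x=d+1$ for $x\in\Delta$. Hence $m_u(\eta)$ depends on $\eta|_\Delta$ only through the factors $Q$ of the edges meeting $\Delta$. As $\Lambda$ can be arbitrarily large, $\mu_u$ is Gibbs. The last claim follows from \eqref{e:marg} and $Q(\gamma(i)-\gamma(j))=Q(i-j)$.
\end{proof}

\section{Existence of two symmetric Gibbs measures}\label{s:two}

Define
\[
\QQ(u):=\sum_{i,j\in\Z}Q(i-j)\,u(i)\,u(j),\qquad u\in\ell^p(\Z).
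\]
Since $\frac{2}{d+1}+\frac2p=2$, Young's inequality gives $|\QQ(u)|\leq\|Q\|_{\frac{d+1}{2}}\|u\|_p^2$. Applying it to the tail of $Q$, we find for every $\epsilon>0$ an integer $q=q(\epsilon)$ such that
\begin{equation}\label{e:tail}
\sum_{|i-j|>q}Q(i-j)\,u(i)\,u(j)\leq\epsilon\qquad\text{whenever }\|u\|_p\leq1 .
\end{equation}

Fix $\rho\in\{\iota,\jmath\}$, so that $\rho(i)=c-i$ with $c\in\{0,1\}$. Call $u:\Z\to\R$ \emph{symmetric} if $u\circ\rho=u$, and set
\[
M:=\sup\{\QQ(u)\mid u\text{ symmetric},\ \|u\|_p\leq1\}.
\]
This number is finite, and it is positive because $Q$ is nonnegative and non-zero. By homogeneity,
\begin{equation}\label{e:M}
\QQ(v)\leq M\|v\|_p^2\qquad\text{for every symmetric }v\in\ell^p(\Z).
\end{equation}
The next section proves the following result.

\begin{thm}\label{t:max}
There is a symmetric $u\geq0$ with $\|u\|_p=1$, $\QQ(u)=M$, and $Q*u=Mu^{1/d}$.
\end{thm}

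\begin{proof}[Proof of Theorem \ref{t:A}]
With $u$ as above, $M^{-\frac{d}{d-1}}u$ is a nonnegative non-zero solution of \eqref{e:conv}, and hence a symmetric element of $\UU(d,Q)$. By Lemma \ref{l:gibbs}, its measure is fixed by $\rho_*$. The choices $\rho=\iota$ and $\rho=\jmath$ give $\mu_1$ and $\mu_2$.

They are distinguished as in \cite{am}. If $\mu_1=\tau^n_*\mu_2$, the single-site marginal of $\mu_1$ is invariant under both $i\mapsto-i$ and $i\mapsto2n+1-i$. It is then periodic with period $|2n+1|\neq0$, which is impossible for a probability measure on $\Z$.
\end{proof}

\section{Existence of symmetric maximizers}\label{s:max}

By a \emph{maximizing sequence} we mean a sequence of symmetric functions $u_n\geq0$ with $\|u_n\|_p\leq1$ and $\QQ(u_n)\to M$. Such sequences exist because $\QQ(u)\leq\QQ(|u|)$. Each of them has a pointwise convergent subsequence, whose limit is symmetric, nonnegative, and of norm at most $1$.

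For a nonnegative $f\in\ell^p(\Z)$, define the symmetric function
\[
f^\sharp:=\bigl(f^p+(f\circ\rho)^p\bigr)^{1/p}.
\]
Clearly $f^\sharp\geq f$ and $\|f^\sharp\|_p^p=2\|f\|_p^p$.

\begin{lem}\label{l:sym}
We have $\QQ(f^\sharp)\geq2\QQ(f)$.
\end{lem}

\begin{proof}
Put $g:=f\circ\rho$, so that $\QQ(g)=\QQ(f)$. Since $p\leq2$, we have $f^\sharp\geq(f^2+g^2)^{1/2}$. By the Cauchy--Schwarz inequality in $\R^2$,
\[
f^\sharp(i)f^\sharp(j)\geq f(i)f(j)+g(i)g(j).
\]
Multiply by $Q(i-j)\geq0$ and sum over $i$ and $j$.
\end{proof}

\begin{lem}\label{l:nonzero}
Some maximizing sequence has a non-zero pointwise limit.
\end{lem}

\begin{proof}
Take a pointwise convergent maximizing sequence $(u_n)$. We may assume that its limit is zero. Its two halves
\[
f_n:=u_n\one_{[1,+\infty)},\qquad f_n\circ\rho=u_n\one_{(-\infty,c-1]}
\]
have disjoint supports, so $2\|f_n\|_p^p\leq1$. The difference $\QQ(u_n)-2\QQ(f_n)$ is the sum of $Q(i-j)u_n(i)u_n(j)$ over the pairs $(i,j)$ which do not lie in a common half. Such pairs satisfy $\min\{i,j\}\leq0\leq\max\{i,j\}$. Hence, by \eqref{e:tail},
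\[
0\leq\QQ(u_n)-2\QQ(f_n)\leq\epsilon+\sum_{|i|,|j|\leq q(\epsilon)}Q(i-j)\,u_n(i)\,u_n(j).
\]
The finite sum tends to zero and $\epsilon$ is arbitrary, so $\QQ(f_n)\to M/2$.

Now use \eqref{e:tail} with $\epsilon=M/4$, and put $C:=\sum_{|k|\leq q(M/4)}Q(k)$. Then
\[
\QQ(f_n)\leq\tfrac M4+C\|f_n\|_2^2\leq\tfrac M4+C\|f_n\|_\infty^{2-p},
\]
and therefore $\liminf_n\|f_n\|_\infty>0$.

Let $g_n$ be a translate of $f_n$ with $g_n(0)=\|f_n\|_\infty$. The functions $g_n^\sharp$ are symmetric and nonnegative, and Lemma \ref{l:sym} gives
\[
\|g_n^\sharp\|_p^p=2\|f_n\|_p^p\leq1,\qquad \QQ(g_n^\sharp)\geq2\QQ(f_n)\to M,\qquad g_n^\sharp(0)\geq\|f_n\|_\infty .
\]
Thus $(g_n^\sharp)$ is a maximizing sequence, and the limit of any pointwise convergent subsequence is positive at $0$.
\end{proof}

\begin{lem}\label{l:EL}
If a maximizing sequence $(u_n)$ converges pointwise to $u$, then $Q*u=Mu^{1/d}$.
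\end{lem}

\begin{proof}
Fix $i\in\Z$. Let $\phi$ be the indicator function of $\{i,\rho(i)\}$, and let $m\in\{1,2\}$ be the cardinality of this set. Both $u_n$ and $Q*u_n$ are symmetric, so \eqref{e:M} with $v=u_n+t\phi$ gives
\[
\QQ(u_n)+2mt\,(Q*u_n)(i)+t^2\QQ(\phi)\leq M\bigl(1+m|u_n(i)+t|^p-m\,u_n(i)^p\bigr)^{2/p}
\]
for every $t\in\R$. Being bounded and pointwise convergent, $(u_n)$ converges weakly in $\ell^p(\Z)$. Since $Q$ lies in the dual space $\ell^{d+1}(\Z)$, we have $(Q*u_n)(i)\to(Q*u)(i)$. In the limit,
\[
M+2mt\,(Q*u)(i)+t^2\QQ(\phi)\leq M\bigl(1+m|u(i)+t|^p-m\,u(i)^p\bigr)^{2/p}\qquad\forall t\in\R .
\]
The two sides agree at $t=0$, and they are differentiable there because $p>1$. Their derivatives at $0$ must then agree, that is, $2m\,(Q*u)(i)=2mM\,u(i)^{p-1}$. As $p-1=1/d$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:max}]
Lemmas \ref{l:nonzero} and \ref{l:EL} give a symmetric $u\geq0$ with $0<\|u\|_p\leq1$ and $Q*u=Mu^{1/d}$. Multiplying this equation by $u$ and summing, we get $M\|u\|_p^p=\QQ(u)\leq M\|u\|_p^2$. Since $p<2$, this forces $\|u\|_p=1$ and $\QQ(u)=M$.
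\end{proof}

This completes the proof of Theorem \ref{t:A}.

\begin{rem}
{\rm Theorem 2.2 of \cite{am} also provides a maximizer without the symmetry constraint. The same argument gives it: in Lemma \ref{l:nonzero} translate $u_n$ itself, without cutting or symmetrizing, and in Lemma \ref{l:EL} take $\phi=\one_{\{i\}}$.}
\end{rem}

\section{Superposition of non-degenerate Gibbs measures}\label{s:super}

In this section all limits are taken as $|n|\to\infty$, and $T$ is the shift $(Tv)(i):=v(i-1)$. If $a,b\in\ell^s(\Z)$ are nonnegative and $1\leq k\leq s<\infty$, then
\begin{equation}\label{e:sep}
\bigl\|(a+T^nb)^k-a^k-(T^nb)^k\bigr\|_{s/k}\to0 .
\end{equation}
For finitely supported $a$ and $b$, the left-hand side is eventually zero. The general case follows by approximation, since by H\"older's inequality the map $a\mapsto|a|^k$ from $\ell^s(\Z)$ to $\ell^{s/k}(\Z)$ is Lipschitz on bounded sets.

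We first deduce Theorem \ref{t:B} from the following proposition, which we prove afterwards.

\begin{prop}\label{p:glue}
Let $u,u'\in\UU(d,Q)$ be non-degenerate. For $|n|$ large there is a non-degenerate $z_n\in\UU(d,Q)$ with $\|z_n-u-T^nu'\|_p\to0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:B}]
Set $\hat\mu_n:=\mu_{z_n}$. By \eqref{e:sep} with $s=k=p$,
\begin{equation}\label{e:mass}
\|z_n\|_p^p\to\|u\|_p^p+\|u'\|_p^p ,
\end{equation}
which says that $w_n\to w+w'$.

Taking marginals does not increase $\|\cdot\|_1$, so we may assume that $\Lambda$ is connected. In the notation of \eqref{e:marg}, put $\nu_n(\eta):=m_u(\eta)+m_{u'}(\eta-n)$. The total masses of $\nu_n$ and $m_{z_n}$ are $\|u\|_p^p+\|u'\|_p^p$ and $\|z_n\|_p^p$. Normalized to mass $1$, these measures are the convex combination in the theorem and $\hat\mu_n|_\Lambda$. By \eqref{e:mass}, it suffices to show that $\|\nu_n-m_{z_n}\|_1\to0$.

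We have $z_n\to u$ and $T^{-n}z_n\to u'$ pointwise. By \eqref{e:marg} and the summability of $m_u$ and $m_{u'}$, it follows that $\nu_n-m_{z_n}$ tends to zero at $\eta$ and at $\eta+n$, for every fixed $\eta\in\Z^\Lambda$. Given $\epsilon>0$, choose a finite $D\subset\Z^\Lambda$ outside of which $m_u$ and $m_{u'}$ have mass at most $\epsilon$. Then $\nu_n$ has mass at most $2\epsilon$ outside $D\cup(D+n)$, and so
\[
\limsup\sum_\eta\bigl(\nu_n(\eta)-m_{z_n}(\eta)\bigr)_+\leq2\epsilon .
\]
As $\epsilon$ is arbitrary, the identity $|t|=2t_+-t$ and \eqref{e:mass} conclude the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:glue}]
Convolution with $Q$ is bounded from $\ell^p(\Z)$ to $\ell^{d+1}(\Z)$, by Young's inequality. Together with H\"older's inequality, this shows that $F(z):=z-|Q*z|^d$ is a $C^1$ map of $\ell^p(\Z)$ into itself, with
\[
\diff F(z)=I-K(z),\qquad K(z)v:=d\,|Q*z|^{d-2}(Q*z)\;Q*v,
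\]
and that $K$ is Lipschitz on bounded sets. The non-trivial zeros of $F$ are nonnegative, so they are exactly the elements of $\UU(d,Q)$.

Multiplication by $h\in\ell^{\frac{d+1}{d-1}}(\Z)$ maps $\ell^{d+1}(\Z)$ to $\ell^p(\Z)$ with norm at most $\|h\|_{\frac{d+1}{d-1}}$. It is therefore a norm limit of operators of finite rank, and $K(z)$ is compact. By the Fredholm alternative, $z\in\UU(d,Q)$ is non-degenerate exactly when $\diff F(z)$ is invertible.

Put $y_n:=u+T^nu'$, $A:=K(u)$, $B:=K(u')$, and $B_n:=K(T^nu')=T^nBT^{-n}$. Applying \eqref{e:sep} to $Q*u$ and $Q*u'$, with $s=d+1$ and $k\in\{d,d-1\}$, we obtain
\[
\|F(y_n)\|_p\to0,\qquad \|K(y_n)-A-B_n\|\to0 .
\]
Since $T^n\to0$ weakly and $A$ is compact, $AT^n\to0$ strongly. Since $B$ is compact too, $\|AB_n\|=\|AT^nB\|\to0$. Consequently,
\[
\bigl\|\diff F(y_n)-(I-A)(I-B_n)\bigr\|\to0 .
\]
The product has an inverse of norm at most $\|(I-A)^{-1}\|\,\|(I-B)^{-1}\|$. Hence, for $|n|$ large, $\diff F(y_n)$ has an inverse of norm at most some $\beta$ independent of $n$.

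Consider $\Phi_n(z):=z-\diff F(y_n)^{-1}F(z)$. Since $(y_n)$ is bounded, there is $\delta>0$, independent of $n$, such that $\|\diff\Phi_n(z)\|\leq\frac12$ whenever $\|z-y_n\|_p\leq\delta$. Set $r_n:=2\beta\|F(y_n)\|_p$, so that $r_n\to0$ and $\|\Phi_n(y_n)-y_n\|_p\leq r_n/2$. Once $r_n\leq\delta$, the map $\Phi_n$ is a contraction of the closed ball of radius $r_n$ about $y_n$ into itself. Its fixed point $z_n$ is a zero of $F$, and $z_n\neq0$ for $|n|$ large because $\|y_n\|_p\geq\|u\|_p$. Finally, $\diff F(z_n)=\diff F(y_n)\bigl(I-\diff\Phi_n(z_n)\bigr)$ is invertible, so $z_n$ is non-degenerate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahkm} A.~Abbondandolo, F.~Henning, C.~K\"ulske, and P.~Majer, \emph{Infinite-volume states with irreducible localization sets for gradient models on trees}, J. Stat. Phys. \textbf{191} (2024).

\bibitem{am} A.~Abbondandolo and P.~Majer, \emph{Gibbs measures on Cayley trees and homoclinic orbits}, arXiv:2610.33287 (2026).

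\bibitem{ang} S.~Angenent, \emph{The shadowing lemma for elliptic PDE}, in Dynamics of Infinite Dimensional Systems, Springer, 1987.

\bibitem{bf} L.~Brasco and G.~Franzina, \emph{Convexity properties of Dirichlet integrals and Picone-type inequalities}, Kodai Math. J. \textbf{37} (2014), 769--799.

\bibitem{bl} H.~Brezis and E.~H.~Lieb, \emph{Minimum action solutions of some vector field equations}, Comm. Math. Phys. \textbf{96} (1984), 97--113.

\bibitem{cs} M.~Christ and S.~Shao, \emph{Existence of extremals for a Fourier restriction inequality}, Anal. PDE \textbf{5} (2012), 261--312.

\bibitem{foschi} D.~Foschi, \emph{Global maximizers for the sphere adjoint Fourier restriction inequality}, J. Funct. Anal. \textbf{268} (2015), 690--702.

\bibitem{hk} F.~Henning and C.~K\"ulske, \emph{Coexistence of localized Gibbs measures and delocalized gradient Gibbs measures on trees}, Ann. Appl. Probab. \textbf{31} (2021), 2284--2310.

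\bibitem{lieb} E.~H.~Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983), 349--374.

\bibitem{lions} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{sabin} J.~Sabin, \emph{Compactness methods in Lieb's work}, arXiv:2203.09779 (2022).

\bibitem{scheffe} H.~Scheff\'e, \emph{A useful convergence theorem for probability distributions}, Ann. Math. Statist. \textbf{18} (1947), 434--438.

\bibitem{zac} S.~Zachary, \emph{Countable state space Markov random fields and Markov chains on trees}, Ann. Probab. \textbf{11} (1983), 894--903.

\end{thebibliography}

\end{document}
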